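\documentclass[oneside]{article}
\usepackage[paper=letterpaper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\lf}{left}
\DeclareMathOperator{\rt}{right}

\begin{document}

\title{Network Flow Interdiction on Planar Graphs via Face Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much does it cost to remove arcs and vertices from a network until its
demands can no longer be met? Zenklusen showed that this can be determined in
pseudo-polynomial time on planar networks with any number of sources and sinks,
if total supply equals total demand. We give a short proof. When flows are
written in terms of face potentials, removing a vertex adds one unknown to a
system of difference constraints. Hence a removal succeeds exactly when it
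creates a negative circuit, and no correspondence between cuts and closed curves
is needed. For a network of size $n$ and a budget $B\geq 1$, the running time
drops from $\mathcal{O}(Bn^3)$ to $\mathcal{O}(Bn^2\log n)$. The same criterion
yields Zenklusen's theorem on planar $s$-$t$ interdiction with vertex removals
and vertex capacities.
\end{abstract}

\section{Introduction}

In \emph{network flow interdiction}, an attacker with a limited budget removes
arcs and vertices of a network so as to leave a maximum flow that is as small as
possible. In \emph{network flow security}, the attacker only wants to cause some
loss of flow. Both problems are strongly NP-hard in general and weakly NP-hard on
planar graphs \cite{phillips,wood}. Phillips \cite{phillips} found a
pseudo-polynomial algorithm for planar networks with one source and one sink in
which only edges are removed.

Zenklusen \cite{zenklusen} extended this result in two directions.\footnote{All
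comparisons refer to the arXiv version of \cite{zenklusen}.} For one source and
one sink he allowed vertex removals and vertex capacities. For many sources and
sinks with balanced supply and demand he solved the security problem, again with
vertex removals. Later work on planar graphs gives hardness results for related
problems \cite{pan}, and algorithms for single removals \cite{balzotti} and for
discounted cuts \cite{drange}. These algorithms also work with separating cycles
in the dual. We know of no earlier simplification of Zenklusen's proof.

That proof follows a cut. An auxiliary tree turns the problem into a circulation
problem. A violated cut is split into elementary cuts, and one of them is traced
by a circuit in an extended dual graph. This circuit may pass through removed
vertices, where it meets tree arcs that were not removed. Its length is therefore
corrected by terms depending on its interior, and a case analysis distributes the
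corrections over single arcs. The $s$-$t$ theorem has a separate proof, based on
the Jordan curve theorem and on how a circuit can cross a path.

In this work we follow the flow instead. We write down linear inequalities which
say that a flow survives a given removal, and observe that they are difference
constraints. This gives Theorem~\ref{thm:criterion}, from which both algorithms
follow. We never have to know what a circuit encloses, and Euler's formula takes
the place of all arguments about curves.

The ingredients are known. Face potentials go back to Hassin \cite{hassin}. Their
use with a reference flow to test feasibility by negative dual circuits is
classical; see Miller and Naor \cite{miller} and Erickson \cite{erickson}. Adding
the primal vertices to the dual graph is due to Khuller and Naor \cite{khuller}.
Dynamic programming over the budget is taken from \cite{phillips,zenklusen}, and
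our numbers $h_i$ are the counterpart of the correction terms in
\cite[Section~6.3]{zenklusen}. What we contribute is the reading of a removed
vertex as an additional unknown, which makes correctness immediate, and the
deduction of both theorems from this one observation.

Section~\ref{sec:def} fixes the notation and Section~\ref{sec:results} states the
theorems. Section~\ref{sec:duality} proves the criterion. It is applied to one
source and one sink in Section~\ref{sec:st}, and to network flow security in
Section~\ref{sec:security}. The proof of the main theorem consists of
Sections~\ref{sec:duality} and~\ref{sec:algo} only.

\section{Definitions and Notations}\label{sec:def}

An \emph{interdiction network} $G=(V,E,u,d,c)$ is a directed graph with
capacities $u:E\to\{0,1,2,\dots\}$, demands $d:V\to\mathbb{Z}$ and interdiction
costs $c:V\cup E\to\{1,2,\dots\}\cup\{\infty\}$. Vertices with $d(v)<0$ are
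sources and vertices with $d(v)>0$ are sinks; both have cost $\infty$. The other
vertices are called \emph{inner}, and $I$ is the set of inner vertices. We put
$n=|V|+|E|$, which is $\mathcal{O}(|V|)$ for simple planar graphs.

A \emph{flow} is a function $f:E\to\mathbb{R}$ with $0\leq f\leq u$ whose net
inflow at each vertex $v$ lies between $0$ and $d(v)$. Its value is the total net
inflow at the sinks. It is \emph{saturating} if the net inflow equals $d(v)$ at
every vertex. A \emph{circulation} is any function $E\to\mathbb{R}$ with net
inflow zero everywhere. In an \emph{$s$-$t$ network} there is one source $s$ and
one sink $t$, with unlimited supply and demand. In this case each other vertex
$v$ is inner and may have a capacity $u(v)\in\{0,1,\dots\}\cup\{\infty\}$ that
bounds its inflow.

Given a budget $B$, an \emph{interdiction set} is a set $R\subseteq V\cup E$ with
$c(R)\leq B$. We write $G\setminus R$ for the network left after its removal,
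$\nu^{\max}(G)$ for the maximum flow value, and $\nu_B^{\max}(G)$ for the minimum
of $\nu^{\max}(G\setminus R)$ over all interdiction sets.

A \emph{circuit} is a directed closed walk without repeated nodes; it may have
only one or two arcs. We use two textbook facts.
\begin{itemize}
\item[(F1)] In a finite digraph with arc lengths $\lambda$, the inequalities
$\pi(y)-\pi(x)\leq\lambda(a)$, one for each arc $a=(x,y)$, have a solution if and
only if there is no circuit of negative length \cite[Theorem~8.2]{schrijver}.
Equivalently, there is no closed walk of negative length.
\item[(F2)] In an $s$-$t$ network with infinite arc capacities and no arc
$(s,t)$, the maximum flow value is the minimum of $u(Z)$ over all sets
$Z\subseteq I$ meeting every $s$-$t$ path \cite[Chapter~I.11]{ford}.
\end{itemize}

\section{Problems and results}\label{sec:results}

\begin{problem}[Network flow security]\label{prob:security}
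Given a budget $B$ and a planar interdiction network $G$ that has a saturating
flow, find an interdiction set $R$ such that $G\setminus R$ has no saturating
flow, or report that there is none.
\end{problem}

\begin{problem}[$s$-$t$ interdiction]\label{prob:st}
Given a budget $B$ and a planar $s$-$t$ network $G$ with capacities and
interdiction costs on arcs and inner vertices, find $\nu_B^{\max}(G)$ and an
interdiction set attaining it.
\end{problem}

The first theorem below is the main theorem of \cite{zenklusen}, where the
running time is $\mathcal{O}(Bn^3)$. The second is the result of
\cite[Section~5]{zenklusen}, with the same running time.

\begin{theorem}\label{thm:security}
Problem~\ref{prob:security} can be solved in $\mathcal{O}((B+1)\,n^2\log n)$
time. If a set $R$ is returned, it has minimum cost among all sets whose removal
leaves no saturating flow.
\end{theorem}

\begin{theorem}\label{thm:st}
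Problem~\ref{prob:st} can be solved in
$\mathcal{O}((\min\{B,\nu_B^{\max}(G)\}+1)\,p^2\,n\log n)$ time, where $p$ is the
number of arcs of a shortest $s$-$t$ path.\footnote{If there is no such path,
then $\nu_B^{\max}(G)=0$.}
\end{theorem}

Two side remarks of \cite{zenklusen} on Problem~\ref{prob:security} are given
there without proof, and we do not establish them as stated. One is an
alternative running time, which we obtain only when $\nu_B^{\max}(G)$ is not too
small. The other concerns vertex capacities with several sources and sinks, where
the suggested construction fails. Both are discussed in Section~\ref{sec:further}.

\section{Planar duality with removable vertices}\label{sec:duality}

We first normalize the network. We make it connected by adding arcs of capacity
$0$ and cost $\infty$ between its components. We then subdivide each arc by a new
inner vertex, which takes over the cost of the arc; both halves keep the capacity
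and get cost $\infty$. This changes $n$ by a constant factor. From now on $G$ is
connected and loopless, and \emph{only inner vertices are removed}. In this
section arc capacities may be infinite.

\subsection{Face potentials and negative circuits}

Fix a planar embedding with face set $F$. Let $\lf(e)$ and $\rt(e)$ be the faces
to the left and to the right of the arc $e$. For $\pi:F\to\mathbb{R}$ put
\[
\delta\pi(e)=\pi(\lf(e))-\pi(\rt(e)).
\]
For a vertex $v$, let $e_1,\dots,e_k$ be its incident arcs in counterclockwise
order. Let $\varphi_i$ be the face that follows $e_i$ in this order, and let
$\varphi_0=\varphi_k$. These faces need not be distinct. Put $\varepsilon_i=1$ if
$e_i$ leaves $v$ and $\varepsilon_i=-1$ if it enters $v$. In both cases
\begin{equation}\label{eq:around}
\varepsilon_i\,\delta\pi(e_i)=\pi(\varphi_i)-\pi(\varphi_{i-1}).
\end{equation}
The following fact is classical.

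\begin{proposition}\label{prop:faces}
The circulations of $G$ are exactly the functions $\delta\pi$.
\end{proposition}

\begin{proof}
Summing \eqref{eq:around} over $i$ shows that $\delta\pi$ is a circulation. As
the dual graph is connected, $\delta\pi=0$ holds only for constant $\pi$. So the
functions $\delta\pi$ form a space of dimension $|F|-1$, which is $|E|-|V|+1$ by
Euler's formula. This is the dimension of the space of all circulations.
\end{proof}

Fix an integral saturating flow $g$ of $G$. At each inner vertex $v$ define the
partial sums
\[
h_i=\varepsilon_1g(e_1)+\dots+\varepsilon_ig(e_i)\qquad(i=0,\dots,k).
\]
Since $g$ is conserved at $v$, we have $h_k=h_0=0$. Let $H$ be the digraph on
$F\cup I$ with the following $\mathcal{O}(n)$ arcs. The last column shows the
inequalities that (F1) associates with them.
\[
\begin{array}{l|l|l|l}
\text{for each}&\text{arc of }H&\text{length}&\text{inequality}\\ \hline
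e\in E&(\lf(e),\rt(e))&g(e)&g(e)+\delta\pi(e)\geq0\\
e\in E\text{ with }u(e)<\infty&(\rt(e),\lf(e))&u(e)-g(e)&g(e)+\delta\pi(e)\leq u(e)\\
v\in I,\ 1\leq i\leq k&(\varphi_i,v)&h_i&\pi(v)\leq\pi(\varphi_i)+h_i\\
v\in I,\ 1\leq i\leq k&(v,\varphi_i)&-h_i&\pi(v)\geq\pi(\varphi_i)+h_i
\end{array}
\]
For $R\subseteq I$, let $H_R$ be the subgraph of $H$ induced by $F\cup R$. The
arcs of $H_\emptyset$ have nonnegative length, because $0\leq g\leq u$.

\begin{theorem}\label{thm:criterion}
For every $R\subseteq I$, the network $G\setminus R$ has a saturating flow if and
only if $H_R$ has no negative circuit.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:faces}, the functions with net inflow $d$ are exactly
the functions $f=g+\delta\pi$. Such an $f$ is a saturating flow of $G\setminus R$
if and only if $0\leq f\leq u$ and $f$ vanishes on all arcs incident to $R$. The
first condition is expressed by the first two rows of the table. At $v\in R$,
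equation \eqref{eq:around} gives
\begin{equation}\label{eq:vertex}
\varepsilon_if(e_i)=\bigl(\pi(\varphi_i)+h_i\bigr)-\bigl(\pi(\varphi_{i-1})+h_{i-1}\bigr)
\qquad(i=1,\dots,k).
\end{equation}
As $\varphi_0=\varphi_k$ and $h_0=h_k$, the function $f$ vanishes on
$e_1,\dots,e_k$ if and only if the numbers $\pi(\varphi_i)+h_i$, $1\leq i\leq k$,
have a common value. This holds if and only if some number $\pi(v)$ satisfies the
last two rows. Thus $G\setminus R$ has a saturating flow if and only if the
inequalities of $H_R$ have a solution, and (F1) completes the proof.
\end{proof}

\subsection{Shortest walks with tolls}

Both algorithms use the usual dynamic program for constrained shortest paths.

\begin{proposition}\label{prop:levels}
Consider a digraph with $N$ nodes and arcs in total and a start node $z$. Let
every arc $a$ have an integer toll $\tau(a)\geq0$ and a weight $w(a)$, where
$w(a)\geq0$ whenever $\tau(a)=0$. Let $\mu_b(x)$ be the minimum weight of a walk
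from $z$ to $x$ with total toll exactly $b$. Then $\mu_0,\mu_1,\dots$ can be
computed one after the other in $\mathcal{O}(N\log N)$ time each.
\end{proposition}

\begin{proof}
Dijkstra's algorithm on the toll-free arcs gives $\mu_0$. For $b\geq1$, label
each node $y$ with the minimum of $\mu_{b-\tau(a)}(x)+w(a)$ over the arcs
$a=(x,y)$ with $1\leq\tau(a)\leq b$. This accounts for the walks whose last arc
has positive toll. Running Dijkstra's algorithm from these labels on the
toll-free arcs gives $\mu_b$.
\end{proof}

Optimal walks are recovered from predecessor pointers.

\section{One source and one sink, with vertex capacities}\label{sec:st}

By (F2), a vertex capacity is a second currency in which a removal can be paid.
We therefore need Theorem~\ref{thm:criterion} only as a test for the existence of
an $s$-$t$ path.

\begin{proof}[Proof of Theorem~\ref{thm:st}]
Move the capacity of each original arc to its subdividing vertex, and make all
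arc capacities infinite. By (F2),
\begin{equation}\label{eq:mixed}
\nu_B^{\max}(G)=\min\{u(Z)\mid R,Z\subseteq I,\ c(R)\leq B,\ R\cup Z
\text{ meets every $s$-$t$ path}\}.
\end{equation}
Build $H$ for the same plane graph with $d(s)=-1$, $d(t)=1$ and no capacities at
all. For $g$ take the unit flow along a shortest $s$-$t$ path $P$, which has
$q\leq2p$ arcs. By Theorem~\ref{thm:criterion}, a set $X\subseteq I$ meets every
$s$-$t$ path if and only if $H_X$ has a negative circuit.

All lengths in $H$ lie in $\{-1,0,1\}$. They are nonzero only on $q$ arcs between
faces and on arcs incident to the $q-1$ inner vertices of $P$. Consequently every
negative circuit passes through an inner vertex of $P$, and every part of a
circuit has length between $-3q$ and $3q$.

Call a closed walk in $H$ \emph{admissible} if it starts at an inner vertex of
$P$, has negative length, and all its initial segments have length in $[-3q,3q]$.
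Each time the walk enters a vertex $v\in I$, it must pay either the toll $c(v)$
or the weight $u(v)$; infinite payments are not allowed. We claim that
$\nu_B^{\max}(G)$ is the minimum weight of an admissible walk with toll at most
$B$.

Indeed, let $R,Z$ be optimal in \eqref{eq:mixed}. A negative circuit of
$H_{R\cup Z}$, suitably started, is admissible and enters no vertex twice. Paying
tolls on $R$ and weights elsewhere, it has toll at most $B$ and weight at most
$u(Z)$. Conversely, take an admissible walk with toll at most $B$, and let $R$
and $Z$ be the sets of vertices at which it pays tolls and weights. The walk lies
in $H_{R\cup Z}$, so $R,Z$ is feasible in \eqref{eq:mixed}, and $u(Z)$ is at most
the weight of the walk. This proves the claim, and shows that an optimal walk
yields an optimal interdiction set $R$.

To find such a walk, form the digraph on the pairs $(x,j)$, where $x$ is a node
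of $H$ and $j$ is an integer with $|j|\leq3q$. An arc $(x,y)$ of length $\lambda$
gives arcs from $(x,j)$ to $(y,j+\lambda)$, with one copy for each way of paying
if $y\in I$. This digraph has size $\mathcal{O}(pn)$. Admissible walks correspond
to walks from $(z,0)$ to $(z,j)$ with $j<0$, where $z$ is an inner vertex of $P$.
Applying Proposition~\ref{prop:levels} for all $q-1$ choices of $z$ takes
$\mathcal{O}(p^2n\log n)$ time per level $b$, and the levels $0,\dots,B$ suffice.

Alternatively, exchange tolls and weights, and stop at the first level at which
some admissible walk has paid interdiction costs of at most $B$. By the claim,
this is level $\nu_B^{\max}(G)$. Running the two versions in alternation gives
the stated bound.
\end{proof}

\section{Pseudo-polynomial algorithm for network flow security}\label{sec:security}

\subsection{Proof of the main theorem}\label{sec:algo}

\begin{proof}[Proof of Theorem~\ref{thm:security}]
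Find $g$ by one maximum flow computation with a supersource and a supersink,
which takes $\mathcal{O}(n^2\log n)$ time in any graph of this size
\cite{sleator}. Build $H$ and delete its vertices of infinite cost. Give the toll
$c(v)$ to every arc incident to $v\in I$, and the toll $0$ to the arcs between
faces. A closed walk then pays $2c(v)$ for each visit to $v$.

If $G\setminus R$ has no saturating flow, then $H_R$ has a negative circuit by
Theorem~\ref{thm:criterion}. Its toll is at most $2c(R)$, since it visits no
vertex twice. Conversely, take a negative closed walk with toll $2b$, and let $R$
be the set of inner vertices on it. Then $c(R)\leq b$ and the walk lies in $H_R$,
so $G\setminus R$ has no saturating flow.

It thus suffices to find a negative closed walk of least toll, among those with
toll at most $2B$. The toll-free arcs have nonnegative length, so
Proposition~\ref{prop:levels} applies with the lengths as weights. For each of
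the $\mathcal{O}(n)$ start nodes $z$ we compute $\mu_0,\dots,\mu_{2B}$, and we
take the smallest $b$ for which $\mu_{2b}(z)<0$ for some $z$. The total time is
$\mathcal{O}((B+1)\,n^2\log n)$.\footnote{Lower bounds $l\leq f$ are included by
replacing the length $g(e)$ in the first row of the table by $g(e)-l(e)$. Removal
then means that the affected arcs must carry zero flow.}
\end{proof}

\subsection{Large budgets and vertex capacities}\label{sec:further}

This subsection is not needed for Theorems~\ref{thm:security} and~\ref{thm:st}.
It is remarked in \cite{zenklusen} that exchanging budget and length solves
Problem~\ref{prob:security} in $\mathcal{O}(\nu_B^{\max}(G)\,n^3)$ time. The next
bound is also independent of $B$, and it is at least as good when
$\nu_B^{\max}(G)\geq\sqrt n\log n$. For smaller values it is weaker, by a factor
of at most $\mathcal{O}(\sqrt n\log n)$.

\begin{proposition}\label{prop:large}
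Problem~\ref{prob:security} can be solved in
$\mathcal{O}((\nu_B^{\max}(G)+n)\,n^{5/2}\log n)$ time.
\end{proposition}

\begin{proof}
Let $D=\nu^{\max}(G)$; we may assume $D\geq1$. Maximum flows can be chosen
acyclic, so we may cut all capacities down to $D$ and take $g$ acyclic. Then all
lengths $\lambda$ in $H$ lie in $[-D,D]$.

For any integer lengths in $[-L,L]$, a negative closed walk with toll at most
$2B$ can be found or ruled out in $\mathcal{O}(Ln^{5/2}\log n)$ time, as follows.
To cover the circuits through a node $z$, minimize the toll by Dijkstra's
algorithm on the pairs $(x,j)$ as in Section~\ref{sec:st}, now with
$|j|\leq L\,|F\cup I|$. There are $\mathcal{O}(Ln^2)$ arcs but only
$\mathcal{O}(n)$ distinct tolls. With one first-in first-out queue per toll and a
heap on the queue heads (cf.\ \cite{orlin}), each arc takes $\mathcal{O}(\log n)$
time. Since $H$ is planar, one can find in linear time $\mathcal{O}(\sqrt n)$
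nodes whose deletion leaves components with at most two thirds of the nodes each
\cite{lipton}. Try these nodes as $z$ and recurse on the components. The time
bounds for successive recursion depths decrease geometrically.

Put $\Delta=\lceil D/(4|E|)\rceil$ and first run this procedure with the lengths
$\lceil\lambda/\Delta\rceil$, for which $L=4|E|$. A walk found is also negative
for $\lambda$, and then we are done. Suppose none is found, and let $R$ be any
interdiction set. By (F1), some $\pi$ satisfies all inequalities of $H_R$ up to
an error of $\Delta-1<D/(4|E|)$. By the table and \eqref{eq:vertex}, the function
$g+\delta\pi$ is within $D/(2|E|)$ of $[0,u(e)]$ on each surviving arc $e$, and
within $D/(2|E|)$ of $0$ on each removed arc. Its net outflow from a set
$X\subseteq V$ is $-d(X)$. Hence $-d(X)\leq u_R(X)+D/2$, where $u_R(X)$ is the
capacity leaving $X$ in $G\setminus R$. The max-flow min-cut theorem gives
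\[
\nu^{\max}(G\setminus R)=\min_X\bigl(D+d(X)+u_R(X)\bigr)\geq D/2 .
\]
So $D\leq2\nu_B^{\max}(G)$, and a second run with the exact lengths and $L=D$
stays within the claimed time.
\end{proof}

It is also suggested in \cite{zenklusen} that vertex capacities can be added to
Problem~\ref{prob:security} by letting a circuit pass through $v$ at an extra
length $u(v)$. By \eqref{eq:vertex}, this only requires the partial sums of the
flow around $v$ to differ by at most $u(v)$, which is too weak. Take a vertex $v$
of capacity $1$ with neighbors $s_1,t_1,s_2,t_2$ in this cyclic order. Use the
arcs $(s_i,v)$, $(v,t_i)$ and $(s_1,t_1)$, and let all capacities, supplies and
demands be $1$. Removing $(s_1,t_1)$ lowers the maximum flow from $2$ to $1$. Yet
sending both units through $v$ gives the partial sums $-1,0,-1,0$, so the
inequalities remain solvable and no negative circuit appears. We make no claim
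about this variant.

\section{Conclusions}

In terms of face potentials, both the capacity of an arc and the removal of an
inner vertex are difference constraints. This gives a single criterion for the
survival of a saturating flow, and both pseudo-polynomial algorithms of
\cite{zenklusen} become searches for a cheap negative circuit. The argument
relies on the net inflow being prescribed at every vertex. It therefore does not
decide whether $\nu_B^{\max}(G)$ can be computed in pseudo-polynomial time on
planar networks with many sources and sinks. As shown in \cite{zenklusen}, such
an algorithm would also solve the $k$-densest subgraph problem on planar graphs
in polynomial time.

\begin{thebibliography}{99}

\bibitem{balzotti}
L.~Balzotti and P.~G. Franciosa.
\newblock How vulnerable is an undirected planar graph with respect to max flow.
\newblock arXiv:2201.13099, 2022.

\bibitem{drange}
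P.~G. Drange, F.~V. Fomin, P.~Golovach, and D.~Sagunov.
\newblock Discounted cuts: a Stackelberg approach to network disruption.
\newblock arXiv:2511.10804, 2025.

\bibitem{erickson}
J.~Erickson.
\newblock Maximum flows and parametric shortest paths in planar graphs.
\newblock In {\em Proceedings of SODA 2010}, pages 794--804.

\bibitem{ford}
L.~R. Ford and D.~R. Fulkerson.
\newblock {\em Flows in Networks}.
\newblock Princeton University Press, 1962.

\bibitem{hassin}
R.~Hassin.
\newblock Maximum flow in $(s,t)$ planar networks.
\newblock {\em Information Processing Letters}, 13:107, 1981.

\bibitem{khuller}
S.~Khuller and J.~Naor.
\newblock Flow in planar graphs with vertex capacities.
\newblock {\em Algorithmica}, 11(3):200--225, 1994.

\bibitem{lipton}
R.~J. Lipton and R.~E. Tarjan.
\newblock A separator theorem for planar graphs.
\newblock {\em SIAM J. Appl. Math.}, 36(2):177--189, 1979.

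\bibitem{miller}
G.~L. Miller and J.~Naor.
\newblock Flow in planar graphs with multiple sources and sinks.
\newblock {\em SIAM J. Comput.}, 24(5):1002--1017, 1995.

\bibitem{orlin}
J.~B. Orlin, K.~Madduri, K.~Subramani, and M.~Williamson.
\newblock A faster algorithm for the single source shortest path problem with
few distinct positive lengths.
\newblock {\em J. Discrete Algorithms}, 8(2):189--198, 2010.

\bibitem{pan}
F.~Pan and A.~Schild.
\newblock Interdiction problems on planar graphs.
\newblock arXiv:1305.1407, 2013.

\bibitem{phillips}
C.~A. Phillips.
\newblock The network inhibition problem.
\newblock In {\em Proceedings of STOC 1993}, pages 776--785.

\bibitem{schrijver}
A.~Schrijver.
\newblock {\em Combinatorial Optimization: Polyhedra and Efficiency}.
\newblock Springer, 2003.

\bibitem{sleator}
D.~D. Sleator and R.~E. Tarjan.
\newblock A data structure for dynamic trees.
\newblock {\em J. Comput. System Sci.}, 26(3):362--391, 1983.

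\bibitem{wood}
R.~K. Wood.
\newblock Deterministic network interdiction.
\newblock {\em Mathematical and Computer Modelling}, 17(2):1--18, 1993.

\bibitem{zenklusen}
R.~Zenklusen.
\newblock Extensions to network flow interdiction on planar graphs.
\newblock arXiv:0801.1737, 2008.
\newblock Journal version: Network flow interdiction on planar graphs,
{\em Discrete Applied Mathematics}, 158(13):1441--1455, 2010.

\end{thebibliography}

\end{document}
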